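# Settling the Complexity of Optimal Determinization over Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** How hard is it to compute the size of the smallest deterministic ω-automaton for a given nondeterministic Büchi automaton or LTL formula? We prove that the problem is NEXP-complete for Büchi, parity, Rabin, Streett, and Muller acceptance, and that approximating the optimum within any polynomial is already NEXP-hard.

## 1 Introduction

Algorithms for reactive synthesis and probabilistic model checking commonly expect their specification as a deterministic automaton over infinite words. Such an automaton is rarely written by hand. It is computed from a nondeterministic Büchi automaton (NBW) or from a formula of linear temporal logic (LTL), and its size governs the cost of everything that follows.

Safra's construction [19] turns an NBW with $N$ states into a deterministic automaton with $2^{O(N\log N)}$ states, which is optimal in the worst case [16]. On a particular input, however, the result may be much larger than necessary. Tools that need a smallest automaton therefore determinize first and then search for a smaller automaton with a SAT solver [2, 9]. They solve the *optimal determinization problem*: given a specification and a number $k$ in binary, is there an equivalent deterministic automaton with at most $k$ states? This approach takes nondeterministic exponential time (NEXP), and it is natural to ask whether a better one exists.

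Over finite words, the problem is PSPACE-complete [13], since the inequivalent reachable states of the subset automaton can be counted in polynomial space. Estimating the size of the subset automaton itself is PSPACE-hard [3].

Over infinite words, exact results are known for inputs that already have the target type. Schewe [20] proved that minimizing deterministic Büchi, co-Büchi, and parity automata with state-based acceptance is NP-complete. For transition-based acceptance, this is due to Abu Radi and Ehlers [1], and to Casares [7] for Rabin and Streett conditions. Minimizing history-deterministic (HD) Büchi automata is NP-complete too [1, 21]. For NBW and LTL inputs, the best earlier lower bound that we know of is the PSPACE-hardness inherited from universality checking.

The NP-hardness results do not lift to these inputs by the usual succinctness argument. That argument describes an exponentially large instance by a circuit. An NBW is a much weaker description: with polynomially many states, it cannot even verify that two consecutive $n$-bit names are equal.

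| Input / Target | Det. Büchi | Det. co-Büchi | Det. parity | Det. Rabin, Streett | Det. Muller | HD Büchi |
|---|---|---|---|---|---|---|
| Same as target | NP [1, 20] | NP [1, 20] | NP [1, 20] | NP [7] | not considered | NP [1, 21] |
| NBW | **NEXP** | open | **NEXP** | **NEXP** | **NEXP** | **NEXP** |
| LTL | **NEXP** | **NEXP** | **NEXP** | **NEXP** | **NEXP** | **NEXP** |

*Table 1. Deciding whether an equivalent automaton with at most $k$ states exists. Each problem is complete for the class shown. Bold entries are proved here, for both state-based and transition-based acceptance.*

In this paper, we close the gap between PSPACE and NEXP, as summarized in Table 1. All lower bounds come from one reduction. For every constant $c$, it shows that it is NEXP-hard to distinguish specifications that have a deterministic Büchi automaton with $k$ states from those that have no deterministic Muller automaton with $k^c$ states.

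Thus, determinizing and then calling a SAT solver is optimal in terms of complexity classes. Moreover, unless EXP = NEXP, no exponential-time determinization procedure for NBWs produces automata that are polynomial in the optimum, or within a factor $2^{N^{1-\varepsilon}}$ of it. The worst-case bound $2^{O(N\log N)}$ is therefore close to the best approximation ratio that such a procedure can have.

## 2 Preliminaries

We write $[p]$ for $\{1,\dots,p\}$. Hardness refers to polynomial-time many-one reductions.

### 2.1 Tilings

A *tile system* consists of a finite set $T$ of at least two tiles and relations $H,V\subseteq T\times T$. An *instance* is a word $w=w_0\cdots w_{n-1}\in T^n$. Its set of *cells* is $Z=(\mathbb Z/2^n\mathbb Z)^2$. A *partial tiling* is a map $\tau:X\to T$ with $X\subseteq Z$ such that the following hold whenever the cells involved are in $X$:

- $(\tau(z),\tau(z+(1,0)))\in H$ and $(\tau(z),\tau(z+(0,1)))\in V$;
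- $\tau(i,0)=w_i$ for $0\le i<n$.

A *tiling* is a partial tiling with $X=Z$. Each requirement involves at most two cells.

**Theorem 1** ([6, Section 6.1]). *There is a tile system for which deciding whether an instance has a tiling is NEXP-complete.*

We fix such a system throughout.

### 2.2 Automata

An NBW accepts an infinite word if some run on it visits accepting states infinitely often. Deterministic automata have total transition functions, and the *size* of an automaton is its number of states.

The acceptance condition of a deterministic automaton refers to its *items*, which are either its states or its transitions. Let $X$ be the set of items that a run sees infinitely often.

- A *Muller* condition is an arbitrary family of accepted sets $X$.
- A *Büchi* condition accepts $X$ if it meets a given set.
- A *parity* condition assigns numbers to the items and accepts $X$ if its least number is even.
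- A *Rabin* condition is a set of pairs $(E,F)$. It accepts $X$ if some pair has $X\cap E=\emptyset$ and $X\cap F\neq\emptyset$.
- *Co-Büchi* and *Streett* conditions are the negations of Büchi and Rabin conditions.

We denote the resulting types by DMW, DBW, DPW, DRW, DCW, and DSW. For an ω-regular language $L$, let $\mu(L)$ be the least size of a transition-based DMW for $L$. Every condition above is a special case of a transition-based Muller condition, so $\mu(L)$ is a lower bound for all these types. It does not change when $L$ is complemented.

A Büchi automaton is *history-deterministic* (an HD-NBW) if some strategy that chooses transitions from the prefix read so far yields an accepting run on every word of its language. LTL formulas use the usual operators $\mathsf X,\mathsf U,\mathsf F,\mathsf G$ and define languages over $2^{AP}$. We also use letters as atomic formulas.

For a type $\gamma$, the *$\gamma$-determinization problem* takes an NBW or an LTL formula, together with $k$ in binary. It asks whether there is an equivalent $\gamma$ automaton of size at most $k$.

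**Theorem 2.** *The following facts are known.*

1. *From an NBW or an LTL formula, NBWs for its language and for the complement can be computed in exponential time* [22, 23].
2. *An HD-NBW with $K$ states has an equivalent DBW with $O(K^2)$ states* [14].
3. *One can decide in polynomial time whether a Büchi automaton is HD* [4], *and whether the language of an NBW is contained in that of an HD-NBW* [11].
4. *Suppose that for an NBW there is $m\ge1$ such that, for every finite word $u$, the words $u^m$ and $u^{m+1}$ connect the same pairs of states. Then its language is definable in LTL* [8, Theorem 1.1].

## 3 Overview

We translate a tiling instance into a language that describes tokens moving on a constant number $p$ of positions. The input is divided into blocks, and in each block a token *stays*, *jumps*, or dies. A sequence of blocks is in the language if no token lives forever. Languages of moving tokens were used by Kuperberg and Skrzypczak [14], and in an LTL-definable form by Iosti and Kuperberg [12], to separate HD automata from deterministic ones.

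Finding out the fate of one token requires a large memory. A deterministic automaton can save memory by examining the tokens in turn, provided that it carries enough information to continue with the next one. Encoding a search problem in the information needed between successive checks is also the technique of [1]. In our language, the automaton needs a *prediction* for each token that it is not examining: if this token does not die, will it stay or jump?

A tiling provides cheap predictions. Conversely, a small automaton must forget most of what it reads, and what it retains defines short lists of candidate tiles for all tuples of cells. If there is no tiling, constantly many of these lists already contradict each other. We use this contradiction to make a token jump without the automaton noticing. Reading an assignment off a small automaton in order to obtain an arbitrary polynomial gap goes back to Pitt and Warmuth [18], who studied automata consistent with a finite sample.

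The language has a small NBW because an automaton that certifies the death of all tokens only has to *exclude* moves. A jump is excluded by exhibiting a partial tiling, and for this it suffices to show that certain cells are different. Unlike equality of names, inequality is easy to verify nondeterministically.

## 4 The Survivor Language

Fix an integer $r\ge1$, and let
$$A=T^r,\qquad p=|A|,\qquad M=(2|T|)^r,\qquad \lambda=2^{p^2}.$$
Note that $p>r$. Constants hidden in $O(\cdot)$ may depend on $r$.

**Definition 3.** A *constraint* is a pair $(S,B)$ with $S\in Z^r$ and $B\subseteq A$. It is *trivial* if $B=A$. A partial tiling $\tau$ *satisfies* it if $\tau$ is defined on the cells of $S$ and the tuple $\tau(S)$ belongs to $B$. A set of constraints is *contradictory* if no partial tiling satisfies all of them.

The empty set is not contradictory. The next lemma is an elementary relative of the combinatorial gap theorems of Barto and Kozik [5] and of Guruswami, Ren, and Sandeep [10]. We prove it in Appendix A.

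**Lemma 4.** *Suppose that $w$ has no tiling. For every $S\in Z^r$, let $B_S\subseteq A$ have at most $r$ elements. Then some set of at most $M$ of the constraints $(S,B_S)$ is contradictory.*

### 4.1 The Main Construction

Let $\Lambda$ be a set of $\lambda$ symbols. Let $Y=\Lambda^{[p]\times A}$ be the set of *matrices* with rows in $[p]$ and columns in $A$, and let $\overline Y=\{\overline y:y\in Y\}$ be a disjoint copy.

A *routing* is a partial map $g:[p]\times\{0,1\}\to[p]$ that is strictly increasing with respect to the lexicographic order. The alphabet $\Sigma$ consists of $0$, $1$, $\bullet$, the elements of $Y\cup\overline Y$, and the routings. We add unused letters so that $|\Sigma|$ is a power of two. The alphabet depends only on $r$.

Consider an instance $w\in T^n$ and an integer $d\ge1$. A *step* is a word
$$\underbrace{\langle S_1,\dots,S_p\rangle}_{\text{header}}\ \ \underbrace{x_1\cdots x_d}_{\text{data}}\ \ \underbrace{\bullet^{\,t-1}\ \overline y\ \bullet^{\,d-t}}_{\text{query}},$$
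where $S_j\in Z^r$, $x_1,\dots,x_d,y\in Y$, and $t\in[d]$. The header has $h=2npr$ bits and lists the coordinates of all cells, least significant bit first. On each position $j\in[p]$, the step *imposes* the constraint $(S_j,B_j)$, where
$$B_j=\{a\in A: x_t(j,a)=y(j,a)\}.$$

In a finite sequence of steps, we say that

- $j$ *stays* if all constraints imposed on $j$ are trivial;
- $j$ *jumps* if at most $M$ steps impose a nontrivial constraint on $j$, and these nontrivial constraints are contradictory.

The two cases exclude each other.

**Example 5.** A step with $y=x_t$ imposes only trivial constraints. Change all entries in row $j$ of $x_t$ except the one in column $a$. The step now imposes $(S_j,\{a\})$ on $j$. Two such steps with the same header and different columns $a$ make $j$ jump. If there is only one such step and its constraint is satisfiable, then $j$ neither stays nor jumps.

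A *block* is a finite sequence of steps followed by a routing $g$. It induces a partial map $f:[p]\to[p]$, given by
$$f(j)=\begin{cases}g(j,0)&\text{if $j$ stays},\\ g(j,1)&\text{if $j$ jumps}.\end{cases}$$
The value is undefined if neither case applies, or if the relevant value of $g$ is undefined. Since $g$ is strictly increasing, so is $f$. We think of $f$ as moving a token from $j$ to $f(j)$, and as killing it when $f(j)$ is undefined.

An infinite sequence of blocks with maps $f_1,f_2,\dots$ has a *survivor* if there are $i_0$ and positions $\ell_{i_0},\ell_{i_0+1},\dots$ such that $f_i(\ell_i)=\ell_{i+1}$ for all $i\ge i_0$.

An infinite word is *well-formed* if it is a concatenation of steps and routings. Since steps have a fixed length, an ill-formed word is recognized as such after a finite prefix. The language $L_{w,d}$ consists of all ill-formed words and all infinite sequences of blocks that have no survivor.

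**Theorem 6.** *If $w$ has a tiling, then $L_{w,d}$ has a state-based DBW of size $d\cdot2^{O(n)}\cdot\lambda^{2pd}$. Otherwise, $\mu(L_{w,d})>\lambda^{rpd}$.*

For the first direction, we use the breakpoint construction of Miyano and Hayashi [17], with predicted moves in place of the true ones.

**Proposition 7** (Direction 1 of Theorem 6). *If $w$ has a tiling $\tau$, then $L_{w,d}$ has a state-based DBW of size $d\cdot2^{O(n)}\cdot\lambda^{2pd}$.*

*Proof.* The automaton checks the format and enters an accepting sink when the format is violated. It maintains a nonempty set $R\subseteq[p]$, initially $[p]$, which changes only at the end of a block. Let $j^*=\min R$. During a block, it also stores:

1. its position in the current step and the header of that step;
2. for each data letter $x_t$ of the current step, the row $j^*$ of $x_t$ and the $p$ entries $x_t(j,\tau(S_j))$ with $j\in[p]$;
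3. for each $j\in[p]$, a bit $b_j$ that is $1$ exactly when $\tau$ violates some constraint imposed on $j$ so far in the block;
4. the nontrivial constraints imposed on $j^*$ so far in the block, or an overflow mark once there are more than $M$ of them.

When the letter $\overline y$ of a query arrives, components 1 and 2 suffice to update components 3 and 4. Component 2 has at most $2\lambda^{2pd}$ values, and the rest of the state has $d\cdot 2^{O(n)}$ values.

Suppose that the block ends with $g$ and induces $f$. Define the prediction $\hat f(j)=g(j,b_j)$, which is a strictly increasing partial map. If $j$ stays, then $b_j=0$. If $j$ jumps, then $\tau$ violates one of its constraints, so $b_j=1$. Hence $\hat f$ extends $f$.

From component 4, the automaton knows whether $f(j^*)$ is defined. It computes
$$R'=\begin{cases}\hat f(R)&\text{if $f(j^*)$ is defined},\\ \hat f(R\setminus\{j^*\})&\text{otherwise}.\end{cases}$$
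In both cases $f(R)\subseteq R'$ and $|R'|\le|R|$. If $R'\ne\emptyset$, the automaton continues with $R'$. Otherwise, it *resets* $R$ to $[p]$ and passes through an accepting state.

Ill-formed words are accepted, and well-formed words with finitely many routings are rejected, as required. It remains to consider an infinite sequence of blocks.

If it has a survivor, then any reset after the survivor has started puts the survivor's position into $R$. From then on, $R$ always contains that token's position. Hence there are only finitely many resets.

Conversely, suppose that there are finitely many resets. Then $|R|$ is eventually constant. From that point on, $f(j^*)$ is defined in every block, and monotonicity gives $\min R'=\hat f(j^*)=f(j^*)$. The minima of the sets $R$ thus form a survivor. ∎

For the second direction, assume that $w$ has no tiling. Fix a deterministic automaton $\mathcal D$ over $\Sigma$ with at most $\lambda^{rpd}$ states. We write $q\cdot v$ for the state reached from $q$ by a finite word $v$. We fool $\mathcal D$ first on a step, then on a block, and finally on an infinite word.

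**Lemma 8.** *For every state $q$ and every header, there are steps $s,s'$ with that header and a position $j$ such that:*

- *$q\cdot s=q\cdot s'$;*
- *$s$ imposes only trivial constraints;*
- *$s'$ imposes on $j$ a constraint $(S_j,B)$ with $|B|\le r$.*

*Proof.* There are $\lambda^{p^2d}$ data words. Hence there is a set $W$ of at least $\lambda^{(p^2-rp)d}$ data words that all lead to the same state when read after the header from $q$.

Let $W_t\subseteq Y$ be the set of $t$-th letters of words in $W$. Since $|W|\le\prod_t|W_t|$, some $t\in[d]$ has $|W_t|\ge\lambda^{p^2-rp}$.

Fix $x\in W$. The number of matrices that agree with $x_t$ in more than $rp$ entries is at most
$$\binom{p^2}{rp+1}\lambda^{p^2-rp-1}<\lambda^{p^2-rp},$$
because the binomial coefficient is less than $2^{p^2}=\lambda$. So there is $x'\in W$ such that $x'_t$ and $x_t$ agree in at most $rp$ entries. In some row $j$, they agree in at most $r$ entries.

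Let $s$ have data $x$, and let $s'$ have data $x'$. Give both steps the query at position $t$ with $y=x_t$. ∎

**Lemma 9.** *For every state $q$, there are sequences of steps $v,v'$ and a position $j$ such that:*

- *$v$ is a prefix of $v'$, and $q\cdot v=q\cdot v'$;*
- *every position stays in $v$;*
- *$j$ jumps in $v'$.*

*Proof.* A *sweep* goes through all headers in a fixed order. For each header, it appends the step $s$ that Lemma 8 gives for that header and the state reached so far.

Perform sweeps starting from $q$ until some state $q^*$ occurs at the beginning of two of them. This gives sequences of steps $u,e$ with $q\cdot u=q^*$ and $q^*\cdot e=q^*$, where $e$ begins with a sweep. All these steps impose only trivial constraints.

Every step $s$ in the first sweep of $e$ has a partner $s'$ and an associated position, both given by Lemma 8. We claim that there is a position $j$ with the following property: for every $S\in Z^r$, some step of this sweep has $S_j=S$ and is associated with $j$. Otherwise, choose for every $j$ a tuple $S_j$ for which this fails. The step with header $\langle S_1,\dots,S_p\rangle$ is then associated with no position, which is impossible.

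Fix such a $j$, and choose one such step for every $S$. Different tuples give different steps. The partner of the chosen step imposes on $j$ a constraint $(S,B_S)$ with $|B_S|\le r<|A|$, which is therefore nontrivial. By Lemma 4, some set of at most $M$ of these constraints is contradictory.

Obtain $e'$ from $e$ by replacing the corresponding steps with their partners. No state at a step boundary changes, so $q^*\cdot e'=q^*$. Take $v=ue$ and $v'=uee'$. The nontrivial constraints imposed on $j$ in $v'$ are exactly the selected ones, so $j$ jumps. ∎

The last part of the next proof is a form of Landweber's argument on nested loops [15].

**Proposition 10** (Direction 2 of Theorem 6). *If $w$ has no tiling, then $\mu(L_{w,d})>\lambda^{rpd}$.*

*Proof.* We find two words on which $\mathcal D$ takes the same transitions infinitely often, although only one of them is in $L_{w,d}$.

*The blocks.* We define states $q_1,q_2,\dots$ and maintain a ranking of $[p]$ from oldest to youngest. The state $q_1$ is initial, and the first ranking is arbitrary.

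In round $i$, let $v_i,v'_i,j_i$ be given by Lemma 9 for $q_i$, and let $o_i$ be the oldest position. Let $g_i$ be the increasing bijection
$$\{(j,0):j\ne o_i\}\cup\{(j_i,1)\}\longrightarrow[p].$$
In the next ranking, the positions $g_i(j,0)$ inherit the relative order of the positions $j$, and $g_i(j_i,1)$ is the youngest. Put
$$\beta_i=v_ig_i,\qquad\beta'_i=v'_ig_i,\qquad q_{i+1}=q_i\cdot\beta_i=q_i\cdot\beta'_i .$$

For a set $I$ of rounds, let $u_I$ be the word whose $i$-th block is $\beta'_i$ if $i\in I$, and $\beta_i$ otherwise. Let $\mathrm{Inf}(I)$ be the set of transitions that $\mathcal D$ takes infinitely often on $u_I$. For every $I$, the $i$-th block is read from $q_i$. From there, every transition taken on $\beta_i$ is also taken on $\beta'_i$. Hence
$$I'\subseteq I\quad\Longrightarrow\quad \mathrm{Inf}(I')\subseteq\mathrm{Inf}(I).\tag{1}$$

*A word outside the language.* Define the total map $\pi_i:[p]\to[p]$ by $\pi_i(g_i(j,b))=j$. By König's lemma, there is an infinite sequence $\ell_1,\ell_2,\dots$ with $\pi_i(\ell_{i+1})=\ell_i$ for all $i$. Let
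$$I=\{i:\ell_{i+1}=g_i(j_i,1)\}.$$
If $i\in I$, then $\ell_i=j_i$ jumps in $\beta'_i$ and moves to $\ell_{i+1}$. If $i\notin I$, then $\ell_i$ stays in $\beta_i$ and moves to $g_i(\ell_i,0)=\ell_{i+1}$. So $u_I$ has a survivor, and $u_I\notin L_{w,d}$.

*A word inside the language.* Choose finite intervals of rounds $J_1<J_2<\cdots$, with at least $p$ rounds between consecutive intervals, such that the run on $u_I$ takes every transition of $\mathrm{Inf}(I)$ during each interval. Let $I'=I\cap\bigcup_m J_m$. The runs on $u_I$ and $u_{I'}$ coincide on the blocks of these intervals. Together with (1), this gives $\mathrm{Inf}(I')=\mathrm{Inf}(I)$.

An unprimed block kills the token in the oldest position and advances every other token by one rank. No token therefore lives through $p$ consecutive unprimed blocks. The word $u_{I'}$ contains infinitely many such stretches, so $u_{I'}\in L_{w,d}$.

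Consequently, no Muller condition on $\mathcal D$ recognizes $L_{w,d}$. ∎

### 4.2 Describing the Language Succinctly

To use Theorem 6 in a reduction, we need small descriptions of $L_{w,d}$ that can be computed without knowing whether a tiling exists. Appendix B gives both constructions.

**Proposition 11.** *Given $w\in T^n$ with $n\ge2$ and $d\ge1$, one can compute in time polynomial in $n+d$:*

1. *an NBW for $L_{w,d}$ with at most $d\cdot n^{\kappa}$ states, where $\kappa$ depends only on $r$;*
2. *an LTL formula for $L_{w,d}$, where $\Sigma$ is identified with $2^{AP}$.*

## 5 Optimal Determinization is NEXP-Complete

For the upper bound, we guess an automaton with at most $k$ states and compare it with NBWs for the specification and its complement. Rabin, Streett, and Muller conditions need some care, since their descriptions can be exponentially larger than the guessed automaton. Appendix C shows how to decide whether a suitable condition exists without writing it down.

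**Proposition 12.** *For NBW and LTL inputs, the $\gamma$-determinization problem is in NEXP for every $\gamma\in\{\mathrm{DBW},\mathrm{DCW},\mathrm{DPW},\mathrm{DRW},\mathrm{DSW},\mathrm{DMW},\mathrm{HD\text{-}NBW}\}$, with state-based or transition-based acceptance.*

The lower bounds follow from one gap statement.

**Proposition 13.** *Fix an integer $c\ge1$ and $0<\varepsilon<1$. Given an NBW with $N$ states for a language $L\subseteq\{0,1\}^\omega$ and a number $k\ge2^{N^{1-\varepsilon}}$ in binary, it is NEXP-hard to distinguish the following cases:*

- *$L$ has a state-based DBW with at most $k$ states;*
- *$\mu(L)>k^c$.*

*The same distinction is NEXP-hard given $k$ in binary and an LTL formula for $L$ over a fixed set of propositions that depends only on $c$.*

*Proof.* We reduce from the problem of Theorem 1, and may assume that $n$ is sufficiently large. Set
$$r=3c,\qquad d=n^{b},\qquad k=\lambda^{3pd},$$
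where the integer $b\ge2$ satisfies $b\ge(1-\varepsilon)(b+\kappa+1)$. The number $k$ has $O(d)$ bits.

If $w$ has a tiling, Theorem 6 gives a DBW for $L_{w,d}$. Since $d\ge n^2$ and $n$ is large, its size is at most $k/|\Sigma|$. If $w$ has no tiling, then $\mu(L_{w,d})>\lambda^{3cpd}=k^c$. With Proposition 11, this proves the claim for LTL.

For NBWs, identify $\Sigma$ with $\{0,1\}^{\sigma}$, where $\sigma=\log_2|\Sigma|$. This gives a bijection between $\Sigma^\omega$ and $\{0,1\}^\omega$. Let $L$ be the image of $L_{w,d}$. Reading letters bit by bit multiplies the size of an NBW or a state-based DBW by at most $|\Sigma|$.

Conversely, a transition-based DMW for $L$ yields one for $L_{w,d}$ on the same states. Each new transition stands for a path of $\sigma$ old ones, and the new transitions taken infinitely often determine the old ones taken infinitely often. Hence $\mu(L)\ge\mu(L_{w,d})$, and both cases carry over to $L$.

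Finally, $N\le|\Sigma|\,d\,n^\kappa\le n^{b+\kappa+1}$. Thus $N^{1-\varepsilon}\le d$ and $k\ge2^d\ge2^{N^{1-\varepsilon}}$. ∎

**Theorem 14.** *Let $\gamma\in\{\mathrm{DBW},\mathrm{DPW},\mathrm{DRW},\mathrm{DSW},\mathrm{DMW},\mathrm{HD\text{-}NBW}\}$, with state-based or transition-based acceptance. The $\gamma$-determinization problem is NEXP-complete for NBWs, already over a binary alphabet, and for LTL formulas. For LTL formulas, it is also NEXP-complete for $\gamma=\mathrm{DCW}$.*

*Proof.* Membership is Proposition 12. For hardness, apply Proposition 13 with $c=3$.

In the first case, the state-based DBW can be viewed as an automaton of each of the six listed types, on the same states. In the second case, no deterministic automaton of size $k$ exists. No HD-NBW of size $k$ exists either: by Theorem 2(2), it would give a DBW of size $O(k^2)$, which is at most $k^3$ for large $k$.

For DCWs, negate the formula. A DBW for $L$ is a DCW for the complement of $L$, and $\mu$ is invariant under complementation. ∎

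**Corollary 15.** *Fix $c\ge1$ and $0<\varepsilon<1$. For an NBW with $N$ states, let $\mathit{opt}$ be the least size of an equivalent DPW. Unless EXP = NEXP, no deterministic exponential-time algorithm converts every NBW into an equivalent DMW with at most*
$$2^{N^{1-\varepsilon}}\cdot\mathit{opt}^{\,c}$$
*states.*

*Proof.* Run such an algorithm on the instances of Proposition 13 for the exponent $\lceil c\rceil+1$. Its output has at most $k\cdot k^c$ states in the first case and more in the second. This decides a NEXP-hard problem in exponential time. ∎

## 6 Discussion / Conclusion

We proved that optimal determinization of Büchi automata and LTL formulas is NEXP-complete for parity, Rabin, Streett, and Muller targets, and that it is hard already for deterministic Büchi targets. By the nondeterministic time hierarchy theorem, these problems are unconditionally outside NP. Unless PSPACE = NEXP, they are also strictly harder than their counterpart over finite words.

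The difference comes from a freedom that exists only over infinite words. A deterministic automaton over finite words must keep exactly the information that can affect acceptance. An ω-automaton may postpone a check and make predictions that matter only if a token turns out to survive. In our languages, a compact way of making these predictions exists exactly when an exponentially large tiling problem has a solution.

Two questions remain open. The first is the translation from NBWs to deterministic co-Büchi automata, where we have no matching lower bound for Proposition 12. Our NBW construction does not extend to the complement of $L_{w,d}$, since certifying a jump requires equality tests between cells. The second concerns LTL formulas whose optimal automata have doubly exponential size. A bound written in binary does not reach this range, and we do not know whether the problem becomes 2NEXP-complete when the bound is represented more succinctly.

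## A Proof of Lemma 4

In this appendix, all constraints are taken from the family $(S,B_S)$. A set of constraints *refutes* a map $\rho:X\to T$ if no partial tiling extends $\rho$ and satisfies all of them. The map $\rho$ is *$u$-robust* if no set of at most $u$ constraints refutes it. Assume towards a contradiction that the empty map is $M$-robust.

**Claim.** *Let $u\ge1$, and let $\rho:X\to T$ be $2|T|u$-robust. Then:*

1. *for every $z\notin X$, the map $\rho$ has a $u$-robust extension to $X\cup\{z\}$;*
2. *for some $z\notin X$, it has at least two such extensions.*

For (1), suppose that each of the $|T|$ extensions is refuted by at most $u$ constraints. Take all these constraints and one more that mentions $z$. Together they refute $\rho$, and there are at most $|T|u+1\le2|T|u$ of them. This is a contradiction.

For (2), suppose that every $z\notin X$ has exactly one value $\tau(z)$ that gives a $u$-robust extension. Let $\tau$ agree with $\rho$ on $X$. Since there is no tiling, there is a set $X'$ of at most two cells on which $\tau$ is not a partial tiling.

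For each $z\in X'\setminus X$, take one constraint that mentions $z$. For each value other than $\tau(z)$, also take at most $u$ constraints that refute the corresponding extension. A partial tiling that extends $\rho$ and satisfies all these constraints agrees with $\tau$ on $X'$, which is impossible. So $\rho$ is refuted by at most $2((|T|-1)u+1)\le2|T|u$ constraints. This proves the claim.

Let $u_i=(2|T|)^{r-i}$. We show by induction on $i\le r$ that some set $X_i$ of $i$ cells has at least $i+1$ distinct $u_i$-robust maps $X_i\to T$.

For $i=0$, take the empty map. For the inductive step, apply (2) to one of the robust maps on $X_i$. This gives a cell $z$ at which that map has two $u_{i+1}$-robust extensions. By (1), each of the other maps has at least one such extension. Hence $X_{i+1}=X_i\cup\{z\}$ is as required.

Finally, let $S$ list the cells of $X_r$. Every $1$-robust map $\rho:X_r\to T$ has $\rho(S)\in B_S$. Thus $|B_S|\ge r+1$, contradicting the hypothesis. ∎

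## B Proof of Proposition 11

Both constructions use the following description of non-contradictory sets. Consider $u\le M$ constraints, and let $z_1,\dots,z_{ur}$ list the occurrences of cells in them. Let $E_{(0,0)}$ be equality on $T$, and let $E_{(1,0)}=H$ and $E_{(0,1)}=V$. The constraints are not contradictory if and only if there are tiles $\theta_1,\dots,\theta_{ur}$ such that:

- **(i)** for each constraint $(S,B)$, the tiles chosen for its $r$ occurrences form a tuple in $B$;
- **(ii)** $z_{m'}\ne z_m+\delta$ whenever $\delta\in\{(0,0),(1,0),(0,1)\}$ and $(\theta_m,\theta_{m'})\notin E_\delta$;
- **(iii)** for each $m$, the cell $z_m$ is not among the cells $(i,0)$ with $0\le i<n$ and $w_i\ne\theta_m$.

Indeed, (ii) and (iii) say that $z_m\mapsto\theta_m$ is a well-defined partial tiling. There are constantly many choices of tiles, and each gives constantly many conditions.

### B.1 The Büchi Automaton

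We first work with *summarized* steps, in which the data and the query are replaced by the single letter $(B_1,\dots,B_p)$.

For every $j$, we build nondeterministic finite automata $\mathcal N_{j,0}$ and $\mathcal N_{j,1}$ with $n^{O(1)}$ states. On a sequence of summarized steps, $\mathcal N_{j,0}$ accepts exactly when $j$ does not stay, and $\mathcal N_{j,1}$ accepts exactly when $j$ does not jump.

The automaton $\mathcal N_{j,0}$ looks for a summary with $B_j\ne A$.

The automaton $\mathcal N_{j,1}$ guesses at the beginning of each step whether the step is nontrivial for $j$, and verifies the guess at the summary. It counts these steps up to $M+1$, and accepts if there are more than $M$. Alternatively, it guesses their number $u\le M$ and the tiles $\theta_m$ in advance, and checks (i)–(iii) in parallel:

- Condition (i) is checked at the summaries.
- For an inequality in (ii), it guesses one of the $2n$ bit positions. It records that bit of $z_{m'}$ and that bit of $z_m+\delta$, in whichever order they arrive, and checks that they differ. Computing the bit of $z_m+\delta$ takes one carry bit.
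- A condition in (iii) excludes at most $n$ fixed strings of length $2n$. It is checked with their prefix tree.

A product of constantly many such checks has $n^{O(1)}$ states.

The NBW for summarized words maintains a nonempty set $R$, initially $[p]$. For each block, it guesses a set $P\subseteq[p]\times\{0,1\}$ and runs $\mathcal N_{j,b}$ for all $(j,b)\notin P$. At the routing $g$, it requires all of them to accept, and computes
$$R'=g\bigl(P\cap(R\times\{0,1\})\bigr).$$
If $R'$ is empty, it resets $R$ to $[p]$ and passes through an accepting state. Otherwise, it continues with $R'$.

In every run we have $f(R)\subseteq R'$, where $f$ is the map of the block. As in Proposition 7, a survivor therefore allows only finitely many resets.

Conversely, the automaton can always let $P$ consist exactly of the pairs $(j,0)$ where $j$ stays and $(j,1)$ where $j$ jumps. Then $R'=f(R)$. If there is no survivor, all tokens in $R$ eventually die after each reset, so this run is accepting. Words with finitely many routings are rejected.

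To read actual steps, the automaton counts data letters up to a guessed index $t$ and stores $x_t$. It then counts down in the query and requires the $t$-th letter to be some $\overline y$. At this point it knows the summary, and it ignores the remaining letters $\bullet$. On well-formed words, the parts of a step are distinguished by their letters, so one counter suffices. The size grows by a factor $O(d)$.

Finally, we take the union with an automaton of size $O(n+d)$ for the ill-formed words. These words all belong to $L_{w,d}$, so the behavior of the first automaton on them is irrelevant. The result has $d\cdot n^{O(1)}$ states. ∎

### B.2 The LTL Formula

*The token dynamics.* Let $\Phi$ be the finite set of strictly increasing partial maps on $[p]$. The sequences in $\Phi^\omega$ that have a survivor are recognized by the following NBW. Its initial state is non-accepting and moves to every state on every letter. Its other states are the elements of $[p]$. They are accepting, and $j$ moves to $f(j)$ on the letter $f$.

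The set $\Phi$ is closed under composition. For $f\in\Phi$, every orbit $j,f(j),f^2(j),\dots$ is constant or strictly monotone, and in the latter case $f^p(j)$ is undefined. Hence $f^p=f^{p+1}$, and Theorem 2(4) applies with $m=p$. Negating the resulting formula gives a formula $\psi$ over $\Phi$ which says that there is no survivor. It depends only on $r$, and we write it with Boolean connectives, $\mathsf X$, and $\mathsf U$.

*The format.* Let $\mathit{end}$ be the disjunction of all routings. Let $\mathit{step}$ say that the $h+2d$ letters from the current position form a step. This is a Boolean combination of polynomially many formulas $\mathsf X^i a$ with $a\in\Sigma$ and $i<h+2d$. In a well-formed word, it holds exactly at the first letters of steps. With $\mathit{unit}=\mathit{step}\vee\mathit{end}$, well-formedness is expressed by
$$\mathit{wf}=\mathit{unit}\wedge\mathsf G(\mathit{step}\to\mathsf X^{h+2d}\mathit{unit})\wedge\mathsf G(\mathit{end}\to\mathsf X\,\mathit{unit}).$$

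*The map of a block.* For $j\in[p]$ and $B\subseteq A$, let $\mathit{list}_{j,B}$ be the disjunction of
$$\mathsf X^{h+t-1}x\ \wedge\ \mathsf X^{h+d+t-1}\overline y$$
over all $t\in[d]$ and all $x,y\in Y$ whose rows $j$ agree exactly in the columns of $B$. Let $\mathit{nt}_j=\mathit{step}\wedge\neg\mathit{list}_{j,A}$, and define
$$\mathit{at}^1_j(\chi)=(\neg\mathit{end}\wedge\neg\mathit{nt}_j)\ \mathsf U\ (\mathit{nt}_j\wedge\chi),\qquad \mathit{at}^{i+1}_j(\chi)=\mathit{at}^1_j(\mathsf X\,\mathit{at}^i_j(\chi)).$$
At the beginning of a block, $\mathit{at}^i_j(\chi)$ says that the block has an $i$-th step that is nontrivial for $j$, and that $\chi$ holds at the first letter of that step.

The formulas $\mathit{at}^i_j(\mathit{true})$ with $i\le M+1$ determine the number of nontrivial steps, up to overflow. The formulas $\mathit{at}^i_j(\mathit{list}_{j,B})$ give their sets $B$, and the formulas $\mathit{at}^i_j(\mathsf X^m1)$ with $0\le m<h$ give their header bits.

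Conditions (i)–(iii) are Boolean combinations of these formulas of polynomial size. Hence "$j$ stays" and "$j$ jumps" have formulas of polynomial size. The routing of the block is $g$ exactly when $\neg\mathit{end}\ \mathsf U\ g$ holds. For each $f\in\Phi$, we thus obtain a polynomial-size formula $\mathit{block}_f$ which says that the block starting here induces $f$.

*The final formula.* Translate $\psi$ into $\psi^*$, keeping Boolean connectives and setting
$$\begin{aligned}
f^*&=\mathit{block}_f,\\
(\mathsf X\chi)^*&=\neg\mathit{end}\ \mathsf U\ (\mathit{end}\wedge\mathsf X\chi^*),\\
(\chi\,\mathsf U\,\xi)^*&=\xi^*\vee\bigl(\chi^*\wedge((\mathit{end}\to\mathsf X\chi^*)\ \mathsf U\ (\mathit{end}\wedge\mathsf X\xi^*))\bigr).
\end{aligned}$$
By induction, in an infinite sequence of blocks, $\chi^*$ holds at the beginning of block $i$ if and only if $f_if_{i+1}\cdots$ satisfies $\chi$. Since $\psi$ is fixed, $\psi^*$ has polynomial size. The formula $\neg\mathit{wf}\vee(\mathsf{GF}\,\mathit{end}\wedge\psi^*)$ defines $L_{w,d}$. ∎

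## C Proof of Proposition 12

Let $L$ be the language of the input. By Theorem 2(1), we can compute NBWs $\mathcal N^+$ for $L$ and $\mathcal N^-$ for its complement in exponential time. We guess a transition structure $\mathcal B$ with at most $k$ states, deterministic unless the target is HD-NBW. Its description has at most exponential length. All remaining checks take time polynomial in the descriptions of $\mathcal B$, $\mathcal N^+$, and $\mathcal N^-$.

For Büchi, co-Büchi, and parity targets, we also guess the acceptance condition. We check that $L(\mathcal B)$ is disjoint from $L(\mathcal N^-)$ and that its complement is disjoint from $L(\mathcal N^+)$. Both are emptiness tests on products. For HD-NBWs, we guess the condition and perform the first test. We then use Theorem 2(3) to check that $\mathcal B$ is HD and that $L(\mathcal N^+)\subseteq L(\mathcal B)$.

For the remaining types, call a set of items of $\mathcal B$ *positive* if it is the set seen infinitely often on some word in $L$. Call it *negative* if the same holds for some word outside $L$. Clearly, a Muller condition for $L$ exists if and only if no set is both positive and negative.

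A Rabin condition for $L$ exists if and only if no positive set is a union of negative sets. For necessity, a Rabin pair that accepts a union also accepts one of its members. For sufficiency, take one pair $(E,F)$ for every positive set $X$. Here $E$ is the complement of $X$, and $F$ is $X$ minus the union of its negative subsets. This pair accepts $X$ and no negative set. The Streett case follows by exchanging positive and negative.

It remains to test these criteria. A *positive anchor* is a reachable state of the product $\mathcal B\times\mathcal N^+$ whose second component is accepting. *Negative anchors* are defined with $\mathcal N^-$.

For an anchor $a$ and a set $X$ of items, consider the nonempty closed walks through $a$, in the corresponding product, that use only items in $X$. Let $C_a(X)$ be the set of items that occur on these walks. The map $C_a$ is monotone and idempotent, and it satisfies $C_a(X)\subseteq X$. It is computed by finding a strongly connected component.

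A nonempty set $X$ is positive if and only if $C_a(X)=X$ for some positive anchor $a$. In one direction, an accepting run of $\mathcal N^+$ on a witnessing word gives a product run that visits some anchor infinitely often. In the other direction, we reach $a$ and repeat forever a closed walk that uses exactly the items in $X$. The same characterization holds for negative sets. In particular, the union of the negative subsets of $X$ is $\bigcup_bC_b(X)$, where $b$ ranges over the negative anchors.

We obtain the following tests.

- A Muller condition exists exactly when, for all positive anchors $a$ and negative anchors $b$, the map $X\mapsto C_a(X)\cap C_b(X)$ has no nonempty fixed point.
- A Rabin condition exists exactly when, for all positive anchors $a$, the map $X\mapsto C_a(X)\cap\bigcup_bC_b(X)$ has no nonempty fixed point.

These maps are monotone. Their greatest fixed points are found by iterating from the set of all items, with at least one item removed in each iteration before the last. ∎
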